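\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CCt}{\mathbb{C}(\!(t)\!)}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The order of the Ceresa class of a multitwist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corey, Ellenberg, and Li proved that the Ceresa class of a positive multitwist is torsion. We allow exponents of either sign and give a necessary and sufficient condition for torsion, in terms of harmonic functions on the dual graph. A finite order always divides the product of the two largest invariant factors of the monodromy pairing, and equals this product for almost all graphs with unit edge lengths. We also give an exact formula and a lower bound for the order. For a curve over $\CCt$ with regular stable model and $3$-edge-connected, non-bipartite dual graph, it follows that the $\ell$-adic Ceresa class is nonzero precisely when $\ell$ divides the number of spanning trees.
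\end{abstract}

\maketitle

\section{Introduction}

A smooth curve in its Jacobian is homologous to its own negative, and the difference of the two is the \emph{Ceresa cycle} \cite{Ceresa}. By work of Morita \cite{Morita} and of Hain and Matsumoto \cite{HM}, the Abel--Jacobi image of this cycle is governed by a cohomology class of the mapping class group. Corey, Ellenberg, and Li call its restriction to the cyclic group generated by a mapping class $f$ the \emph{Ceresa class} $\nu(f)$. Their main theorem \cite[Theorem~6.8]{CEL} says that $\nu(f)$ is torsion when $f$ is a positive multitwist, which is the case arising from stable degenerations of curves. In this paper we find exactly what is needed in place of positivity, and we determine the order.

A \emph{multitwist} on a closed surface of genus $g\geq 2$ is a product of Dehn twists
\[
f=\prod_{e\in E}T_{\gamma_e}^{c_e},\qquad c_e\in\Z\setminus\{0\},
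\]
about disjoint, essential, pairwise non-isotopic simple closed curves. Its dual graph $\bG=(G,w)$ has a vertex $v$ for each complementary component, weighted by the genus $w_v$ of that component, and an edge $e$ with ends $s_e,t_e$ for each curve. It is \emph{stable}: vertices of weight zero have valence at least $3$. The lattice $X=H_1(G,\Z)$ carries the form $Q(x,y)=\sum_e c_ex_ey_e$, which we also view as a map from $X$ to its dual $Y$. Set
\[
\Phi=Y/QX .
\]
Let $q_1,\dots,q_r$ be the nonzero invariant factors of $Q$, ordered so that $q_{i+1}\mid q_i$, and put $q_i=1$ for $i>r$. For a positive multitwist, $\Phi$ is the component group of the N\'eron model of the degenerating Jacobian. When every $c_e$ is $1$, its order is the number of spanning trees of $G$.

A rational-valued function $\phi$ on the vertices is \emph{harmonic} if $\sum_{e=vv'}(\phi(v')-\phi(v))/c_e=0$ at every vertex $v$. Two non-separating edges belong to the same \emph{series class} if their curves are homologous up to sign; for distinct edges, this means that the two form an edge cut.

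\begin{maintheorem}\label{thm:A}
The Ceresa class of a multitwist is torsion if and only if for every harmonic function $\phi$ there is a number $m$ such that
\begin{equation}\label{eq:star}
\begin{gathered}
\phi(v)=m\quad\text{whenever } w_v>0,\\
\sum_{e\in S}c_e\bigl(\phi(s_e)+\phi(t_e)-2m\bigr)=0\quad\text{for every series class } S.
\end{gathered}
\end{equation}
\end{maintheorem}

With positive exponents every harmonic function is constant, so this contains the theorem of \cite{CEL}. We deduce in Corollary~\ref{cor:signs} a complete list of the sign patterns that guarantee torsion.

\begin{maintheorem}\label{thm:B}
If the Ceresa class of a multitwist is torsion, then its order divides $q_1q_2$, and even $q_1q_2/q_r$ when $r\geq2$. In particular the class is killed by the order of the torsion subgroup of $\Phi$.
\end{maintheorem}

Theorem~\ref{thm:exact} gives the exact order whenever $\det Q\neq0$, and so for all positive multitwists. For well-connected graphs the group $\Phi$ also bounds the order from below. We call $\bG$ \emph{bipartite} if $G$ is bipartite and all weights are zero. We call it a \emph{banana} if in addition it has just two vertices.

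\begin{maintheorem}\label{thm:C}
Suppose that $\bG$ is $3$-edge-connected and not bipartite. Then $\nu(f)$ is torsion if and only if $\det Q\neq0$. In that case, for each prime $\ell$ dividing none of the $c_e$, the $\ell$-adic valuations satisfy
\[
v_\ell(q_1)\leq v_\ell(\ord\nu(f))\leq v_\ell(q_1q_2).
\]
\end{maintheorem}

Thus, if all $c_e$ are $1$, the order has the same prime factors as the number of spanning trees, and is equal to that number when $\Phi$ is cyclic. The bipartite case is covered by Proposition~\ref{prop:lower}. Our last theorem shows that the upper bound is sharp, and is what one typically sees.

\begin{maintheorem}\label{thm:D}
\leavevmode
\begin{enumerate}
\item Let $G$ be a uniformly random simple graph on $d$ labelled vertices, with any weights, and let all $c_e$ be $1$. With probability tending to $1$ as $d\to\infty$, the order of $\nu(f)$ is exactly $q_1q_2$.
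\item Fix a stable $2$-connected graph $\bG$ which is not a banana. For every $\epsilon>0$ there is a constant $C$ such that $|\Phi|/C\leq\ord\nu(f)\leq|\Phi|$ for all $c\in\Z_{>0}^E$ outside a set of upper density at most $\epsilon$.
\end{enumerate}
\end{maintheorem}

Here a graph is $2$-connected if it has at least two edges and no point disconnects it, and densities are measured in large cubes.

Let us compare these statements with earlier work. For positive multitwists with all weights zero, the computation in \cite[\S5.2]{CEL} places the class in a group killed by $2q_1q_2/q_r$. In that case Theorem~\ref{thm:B} gains a factor of $2$; it also covers arbitrary weights and signs. Corey and Li \cite{CL} and Ritter \cite{Ritter} use forbidden minors to decide the vanishing of related invariants in which the edge lengths are indeterminates. De Jong and Shokrieh \cite{dJS} classify the graphs for which the height jump of the Ceresa cycle vanishes, and bananas are exceptional there too. Amini, Corey, and Monin \cite{ACM} give a formula for a tropical Abel--Jacobi class, which they compare with the class of \cite{CEL} assuming a conjecture on the Johnson homomorphism.

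The closest work is that of Shnidman and Sweeting. In \cite[Theorem~E]{SS1} they compute the leading graded piece of the $\ell$-adic modified diagonal class of a semistable curve. In \cite[Lemma~4.1]{SS2} they show that on a complete graph with at least four vertices the order of the pointed tropical class is unbounded as the lengths vary. For positive exponents, the first two terms of our Proposition~\ref{prop:formula} correspond to their formulas. An upper bound or an exact order requires the whole class, and mixed signs do not arise from degenerations, so we derive the full formula topologically.

We proceed as follows. In \S\ref{sec:top} we linearize the Ceresa class, and in \S\ref{sec:multi} we express it in terms of the dual graph and obtain the exact order. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in \S\ref{sec:torsion}, and Theorems~\ref{thm:C} and~\ref{thm:D} in \S\ref{sec:lower}. In \S\ref{sec:ladic} we pass to curves over $\CCt$. We end in \S\ref{sec:examples} with examples and a question.

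\section{The topological Ceresa class}\label{sec:top}

\subsection{Conventions}
We refer to \cite{FM} for background on mapping class groups. Let $\Sigma$ be the surface of genus $g$ with one boundary component, and $\pi$ its fundamental group, based on the boundary. Write $H=H_1(\Sigma,\Z)$, with intersection pairing $\hat i$ and symplectic element $\omega\in\wedge^2H$. Set $L=\wedge^3H$; the subgroup $\omega\wedge H$ is saturated in $L$. For $b\in H$, let $\iota_b$ denote contraction with $\hat i(b,\cdot)$.

Identify $[\pi,\pi]/[\pi,[\pi,\pi]]$ with $\wedge^2H$ by $xyx^{-1}y^{-1}\mapsto[x]\wedge[y]$. The Johnson homomorphism $J$ from the Torelli group of $\Sigma$ to $L$ is characterized by
\[
t(x)x^{-1}=\iota_{[x]}J(t)\quad\text{in }\wedge^2H.
\]
It is equivariant for conjugation and kills separating twists \cite{Johnson}. We take twists to act by $T_\gamma(h)=h+\hat i(h,[\gamma])[\gamma]$. Changing the sign of $J$, or the direction of all twists, does not affect the orders considered below.

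A \emph{quasi-involution} is a mapping class $\tau$ acting on $H$ as $-I$. Given disjoint curves with connected complement, some quasi-involution takes each curve to itself with reversed orientation. Indeed, we may put the curves in different members of a family of $g$ disjoint one-holed tori, and perform a half twist on every torus.

The map $f\mapsto J([f,\tau])$ is a crossed homomorphism, whose class is independent of $\tau$ \cite[\S2.2]{CEL}. The pointed and unpointed Ceresa classes are the images of $J([f,\tau])$ in two quotients of $L$:
\[
\mu(f)\in L/(f-1)L,\qquad \nu(f)\in L/\bigl((f-1)L+\omega\wedge H\bigr).
\]
The second depends only on the image of $f$ in the mapping class group of the closed surface. We lift a multitwist from the closed surface to $\Sigma$ by removing a disc disjoint from its curves.

\subsection{A single twist}
For $x\in\pi$, let $A(x)=A_\tau(x)\in\wedge^2H$ be the class of $x\,\tau(x)$. Moving $\tau(x)$ past $y$ in the word $xy\,\tau(x)\tau(y)$ gives the first of the following identities, and the others follow from it:
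\begin{equation}\label{eq:A}
\begin{gathered}
A(xy)=A(x)+A(y)+[x]\wedge[y],\\
A(x^{-1})=-A(x),\qquad A(yxy^{-1})=A(x)+2[y]\wedge[x].
\end{gathered}
\end{equation}
If $x\in[\pi,\pi]$, then $A(x)$ is twice the class of $x$. By \eqref{eq:A}, the element $[\gamma]\wedge A(\gamma)$ of $L$ is well defined for an unoriented free loop $\gamma$. The next lemma is a form of a computation of Morita \cite{Morita}, and of the degree one part of the formula of Kawazumi and Kuno \cite{KK}. We include a direct proof.

\begin{lemma}\label{lem:single}
For every simple closed curve $\gamma$, we have $J([T_\gamma,\tau])=[\gamma]\wedge A_\tau(\gamma)$.
\end{lemma}

\begin{proof}
Set $b=[\gamma]$. Both sides vanish if $\gamma$ separates. Otherwise choose a quasi-involution $\tau_0$ reversing $\gamma$. It commutes with $T_\gamma$, and $A_{\tau_0}(\gamma)\in b\wedge H$, so both sides vanish for $\tau_0$. Now write $\tau=t\tau_0$ with $t$ in the Torelli group. Then
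\[
J([T_\gamma,\tau])=(T_\gamma-1)J(t)=-b\wedge\iota_bJ(t),\qquad A_\tau(\gamma)=A_{\tau_0}(\gamma)-\iota_bJ(t),
\]
which gives the result.
\end{proof}

\subsection{Passing to the logarithm}
Let $f=\prod T_{\gamma_e}^{c_e}$ be a multitwist, and put $\beta_e=[\gamma_e]$. Let $N_e$ be the derivation of the exterior algebra of $H$ extending $h\mapsto\hat i(h,\beta_e)\beta_e$. Define
\[
N=\sum_ec_eN_e,\qquad \xi=\sum_ec_e\,\beta_e\wedge A(\gamma_e).
\]

\begin{proposition}\label{prop:log}
The order of $\mu(f)$ is the order of $\xi$ in $L/NL$. The order of $\nu(f)$ is the order of $\xi$ in $L/(NL+\omega\wedge H)$.
\end{proposition}

\begin{proof}
The crossed homomorphism lets a mapping class $\varphi$ act on $L\oplus\Z$ by
\[
(u,k)\mapsto(\varphi u+kJ([\varphi,\tau]),k).
\]
By Lemma~\ref{lem:single}, $T_{\gamma_e}$ acts as $1+\widetilde N_e$, where $\widetilde N_e(u,k)=(N_eu+k\beta_e\wedge A(\gamma_e),0)$. These operators commute because the twists do. They have square zero because $N_e$ kills $\beta_e\wedge\wedge^2H$. So $f$ acts as $\exp(\sum c_e\widetilde N_e)$, and
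\[
(f-1)u+nJ([f,\tau])=U(Nu+n\xi),\qquad U=\sum_{j\geq0}\frac{N^j}{(j+1)!},
\]
for all $u\in L$ and $n\in\Z$. The operator $U$ is an automorphism of $L_\Q$ preserving $\omega\wedge H_\Q$. Therefore the left side is zero, or lies in $\omega\wedge H$, exactly when the same is true of $Nu+n\xi$.
\end{proof}

\section{The Ceresa class of a multitwist}\label{sec:multi}

\subsection{The dual graph}
Let $o$ be the vertex whose component contains $\partial\Sigma$. Choose a spanning tree $T$ of $G$ and orient it away from $o$. Orient the other edges $e_1,\dots,e_h$ arbitrarily; we abbreviate the subscript $e_i$ to $i$. Each edge runs from $s_e$ to $t_e$, and we orient $\gamma_e$ so that a path crossing it in this direction has intersection number $+1$ with it. For a function $\phi$ on the vertices, write $d\phi_e=\phi(t_e)-\phi(s_e)$.

The map $x\mapsto(\hat i(x,\beta_e))_e$ is a surjection $H\to X$. The span of the $\beta_e$ is thereby identified with $Y$, with $\beta_e(x)=x_e$, and has basis $\beta_1,\dots,\beta_h$. In each component of positive genus choose a subsurface $F_v$ of genus $w_v$ with one boundary component. Let $\omega_v$ be its symplectic element, and let $W=\bigoplus H_1(F_v,\Z)$. Complete the $\beta_i$ to a symplectic basis $\alpha_i,\beta_i$ of $W^\perp$. The class $\alpha_i$ lifts the fundamental cycle of $e_i$, so we may write
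\[
H=X\oplus W\oplus Y,\qquad \omega=\omega_0+\sum_v\omega_v,\qquad\omega_0=\sum_i\alpha_i\wedge\beta_i .
\]
The derivation $N$ equals $Q$ on $X$, and it kills $W$, $Y$, and $\omega_0$.

Define elements of $Y$ by
\[
P_v=\sum_{e\in[o,v]}c_e\beta_e,\qquad M_e=P_{s_e}+P_{t_e},\qquad r_e=c_e\beta_e-dP_e,
\]
where $[o,v]$ is the path in $T$. Then $r_e=0$ for $e\in T$, and $r_i=Q\alpha_i$.

Let $K\subset X_\Q$ be the kernel of $Q$. For $z\in K$, the function $\phi_z(v)=P_v(z)$ satisfies $(d\phi_z)_e=c_ez_e$, so it is harmonic. Conversely, if $\phi$ is harmonic then $(d\phi_e/c_e)_e$ is a cycle lying in $K$. Hence the harmonic functions are the $\phi_z$, up to additive constants.

\subsection{A formula for the class}
Cut $\Sigma$ along $\gamma_1,\dots,\gamma_h$ to get a connected surface $\Sigma'$, and remove the $F_v$. What remains is a disc $D$ with holes, in which the $\gamma_e$ for $e\in T$ are disjoint circles. Number the holes so that those enclosed by each $\gamma_e$ form an interval $I_e$. Each $e_i$ gives two holes. We say that $e_i$ and $e_j$ \emph{cross} if their holes alternate in the numbering. If $G$ is planar, then walking around $T$ in a plane embedding gives a numbering without crossings.

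\begin{proposition}\label{prop:formula}
For suitable choices of $\tau$ and of the $\alpha_i$, we have $\xi\equiv\xi_1+\xi_2+\xi_3$ modulo $NL$, where
\[
\xi_1=\sum_i\alpha_i\wedge\beta_i\wedge M_i,\qquad
\xi_2=2\sum_{w_v>0}\omega_v\wedge P_v,\qquad
\xi_3=\sum_{\substack{i<j\\ e_i,e_j\text{ cross}}}\beta_i\wedge\beta_j\wedge(P_{s_j}-P_{s_i}).
\]
Moreover, there is a derivation $\kappa$ with $\kappa X\subset Y$ which kills $W$, $Y$, and $\omega_0$, and satisfies $\kappa\xi_1\equiv2\xi_3$ modulo $QX\wedge\wedge^2Y$.
\end{proposition}

\begin{proof}
After a homeomorphism, the holes of $D$ lie in a row and the $\gamma_e$ are round. So there are based loops $x_1,x_2,\dots$ around the holes whose product is $\partial\Sigma$, and for which $\prod_{k\in I_e}x_k$ is freely homotopic to $\gamma_e$. We orient them so that a path entering a hole crosses its loop positively. With this orientation $\partial\Sigma$ has class $\omega$, and $\partial F_v$ has class $\omega_v$. Put
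\[
\sigma_k=\sum_{l>k}[x_l]\in Y,\qquad B_k=A(x_k)+[x_k]\wedge\sigma_k .
\]
For an interval $I$, with ordered product $x_I$, Equation \eqref{eq:A} gives
\[
\sum_{k\in I}B_k=A(x_I)+[x_I]\wedge\sigma_{\max I}.
\]
Consequently
\begin{equation}\label{eq:B}
\sum_kB_k=2\omega,\qquad \beta_e\wedge A(\gamma_e)=\beta_e\wedge\sum_{k\in I_e}B_k\quad(e\in T).
\end{equation}
For the hole bounded by $\partial F_v$ we have $B_k=2\omega_v$.

Choose $\tau$ to reverse each of $\gamma_1,\dots,\gamma_h$, so that these curves contribute nothing to $\xi$. Let $k$ and $k'$ be the holes of $e_i$ at $s_i$ and $t_i$. Then $[x_k]=\beta_i$ and $x_{k'}=a^{-1}x_k^{-1}a$, where $a$ is the loop which enters hole $k$ and returns from hole $k'$. Thus $[a]\equiv\alpha_i$ modulo $W\oplus Y$. The map $\tau$ induces a homeomorphism of $\Sigma'$ exchanging the two holes. So $\tau(x_k)=px_{k'}p^{-1}$ for a loop $p$ in $\Sigma'$, and $[p]\in W\oplus Y$. It follows from this and \eqref{eq:A} that
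\[
A(x_k)=([a]-[p])\wedge\beta_i,\qquad A(x_{k'})=([a]+[p])\wedge\beta_i .
\]
Define elements of $W\oplus Y$ by
\[
\delta_i=[a]-\alpha_i+[p]+\sigma_{k'},\qquad \kappa_i=2([a]-\alpha_i)+\sigma_{k'}-\sigma_k .
\]
Then $B_k=(\alpha_i+\kappa_i-\delta_i)\wedge\beta_i$ and $B_{k'}=(\alpha_i+\delta_i)\wedge\beta_i$.

The first equation in \eqref{eq:B} now says that $\sum\kappa_i\wedge\beta_i=0$. Hence $\kappa_i=\sum_j\kappa_{ij}\beta_j$ for a symmetric integer matrix $(\kappa_{ij})$. By the definition of $\kappa_i$, an off-diagonal entry $\kappa_{ij}$ is odd exactly when $e_i$ and $e_j$ cross. We are free to add $\sum_jm_{ij}\beta_j$ to $\alpha_i$ for any symmetric integer matrix $(m_{ij})$, and this subtracts $2m_{ij}$ from $\kappa_{ij}$. So we may assume that every $\kappa_{ij}$ is $0$ or $1$. Then $\xi_3=\sum_i\kappa_i\wedge\beta_i\wedge P_{s_i}$.

A hole at the vertex $v$ belongs to $I_e$ exactly when $e\in[o,v]$. The second equation in \eqref{eq:B} therefore gives
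\begin{align*}
\xi&=\xi_2+\sum_i\bigl((\alpha_i+\kappa_i-\delta_i)\wedge\beta_i\wedge P_{s_i}+(\alpha_i+\delta_i)\wedge\beta_i\wedge P_{t_i}\bigr)\\
&=\xi_1+\xi_2+\xi_3+\sum_i\delta_i\wedge\beta_i\wedge dP_i .
\end{align*}
Since $dP_i=c_i\beta_i-Q\alpha_i$, the last sum is $-N(\sum\delta_i\wedge\beta_i\wedge\alpha_i)$. Finally, define $\kappa$ by $\kappa\alpha_i=\kappa_i$. It kills $\omega_0$ by symmetry, and the congruence for $\kappa\xi_1$ follows from $M_i=2P_{s_i}+c_i\beta_i-Q\alpha_i$.
\end{proof}

The term $\xi_1$ is the expression \cite[(7)]{SS1} for the tropical Ceresa class of \cite{ACM}.

\begin{proposition}\label{prop:conditions}
Let $n\geq1$. Then $n\nu(f)=0$ if and only if there is an $\eta\in Y$ such that
\begin{enumerate}
\item[(i)] $n\xi_1-\omega_0\wedge\eta\in N(\wedge^2X\otimes Y)$,
\item[(ii)] $2nP_v-\eta\in QX$ whenever $w_v>0$, and
\item[(iii)] $n\xi_3=0$ in $\wedge^3\Phi$.
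\end{enumerate}
Condition \textup{(i)} implies that $2n\xi_3=0$ in $\wedge^3\Phi$. If $w_o>0$, one may take $\eta=0$.
\end{proposition}

\begin{proof}
Grade $L$ by the numbers of factors from $X$, $W$, and $Y$. The operator $N$ has degree $(-1,0,1)$, and $\xi_1,\xi_2,\xi_3$ have degrees $(1,0,2)$, $(0,2,1)$, $(0,0,3)$. No element of $\omega\wedge(X\oplus W)$ has a component in these degrees, whereas $\omega\wedge Y$ lies in the first two. The three conditions now follow from Propositions~\ref{prop:log} and~\ref{prop:formula}, because the $\omega_v$ are part of a basis of $\wedge^2W$ and $\wedge^3\Phi=\wedge^3Y/(QX\wedge\wedge^2Y)$.

Applying $\kappa$, which commutes with $N$, to (i) gives the second assertion. If $w_o>0$, then (ii) says that $\eta=Qx$ for some $x\in X$. In that case $\omega_0\wedge\eta=N(\omega_0\wedge x)$, so $\eta$ may be replaced by $0$.
\end{proof}

\begin{remark}
The same proof shows that $n\mu(f)=0$ exactly when the conditions hold with $\eta=0$. So $\mu(f)$ has the same order as the unpointed class obtained by raising $w_o$ by one, and our results also apply to the pointed class.
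\end{remark}

\subsection{Periods}
To test condition (i), regard $\rho\in X_\Q\otimes\wedge^2Y_\Q$ as a trilinear form $\rho(\zeta;y,z)$, and $u\in\wedge^2X_\Q\otimes Y_\Q$ as a trilinear form $u(\zeta,\zeta';x)$. Here $\zeta,\zeta'\in Y_\Q$ and $x,y,z\in X_\Q$, and wedge products are evaluated by determinants. Checking on decomposable tensors gives
\begin{equation}\label{eq:Nu}
(Nu)(\zeta;y,z)=u(\zeta,Qy;z)-u(\zeta,Qz;y).
\end{equation}
Define
\[
\Theta_\rho(x;y,z)=\tfrac12\bigl(\rho(Qx;y,z)-\rho(Qy;z,x)-\rho(Qz;x,y)\bigr).
\]
This form is alternating in $y$ and $z$. It is the inversion formula of \cite[\S7]{CEL}, arranged so that it makes sense for singular $Q$. The sum in part (3) below is a discrete analogue of the harmonic volume of Harris \cite{Harris}.

\begin{lemma}\label{lem:theta}
\leavevmode
\begin{enumerate}
\item $\Theta_{Nu}(x;y,z)=-u(Qy,Qz;x)$.
\item $\rho(Qx;y,z)=-\Theta_\rho(y;z,x)-\Theta_\rho(z;x,y)$.
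\item If $\rho=n\xi_1-\omega_0\wedge\eta$ with $\eta\in Y_\Q$, and $M'_e=nM_e-\eta$, then
\[
\Theta_\rho(x;y,z)=\sum_ex_e\bigl(c_ey_eM'_e(z)-r_e(z)M'_e(y)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:Nu}, and part (2) from the definition. For (3), we may divide by $n$ and assume that $n=1$. Put
\[
F_{xyz}=\sum_ex_er_e(y)M'_e(z),\qquad C_z=\sum_ec_ex_ey_eM'_e(z),
\]
and use the same notation with the letters permuted. Consider the functions $\psi(v)=(P_v-\eta/2)(y)$ and $\phi(v)=(P_v-\eta/2)(z)$. We have
\[
d\psi_e\,M'_e(z)+d\phi_e\,M'_e(y)=2\,d(\psi\phi)_e ,
\]
and the right side sums to zero along the cycle $x$. Since $d\psi_e=c_ey_e-r_e(y)$, and similarly for $\phi$, we obtain $F_{xyz}+F_{xzy}=C_y+C_z$. Also $\rho(Qx;y,z)=F_{yxz}-F_{zxy}$, because $(Qx)(\alpha_i)=r_i(x)$. Therefore
\begin{align*}
2\Theta_\rho(x;y,z)&=(F_{yxz}+F_{yzx})-(F_{zxy}+F_{zyx})+F_{xyz}-F_{xzy}\\
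&=(C_x+C_z)-(C_x+C_y)+(C_y+C_z)-2F_{xzy}=2(C_z-F_{xzy}).\qedhere
\end{align*}
\end{proof}

Suppose for the rest of this section that $\det Q\neq0$. Put $X^\#=Q^{-1}Y$, so that $X^\#/X\cong\Phi$. By Lemma~\ref{lem:theta}(1), $N$ maps $\wedge^2X\otimes Y$ injectively into $X\otimes\wedge^2Y$. These lattices have the same rank, so for any rational $\rho$,
\begin{equation}\label{eq:integral}
\rho\in N(\wedge^2X\otimes Y)\iff\Theta_\rho(X;X^\#,X^\#)\subset\Z .
\end{equation}
Let $z^j=Q^{-1}\beta_j$, and define
\[
I_{ijk}=\Theta_{\xi_1}(\alpha_i;z^j,z^k)=\sum_e(\alpha_i)_e\bigl(c_ez^j_eM_e(z^k)-r_e(z^k)M_e(z^j)\bigr).
\]
The \emph{periods} of $f$ are the following rational numbers.
\begin{itemize}
\item[-] If some weight is positive, choose $o$ with $w_o>0$. The periods are all the $I_{ijk}$, together with the $2P_v(z^k)$ for $w_v>0$.
\item[-] If all weights are zero, the periods are the $I_{ijk}$ and the $I_{iik}-I_{jjk}$, for distinct $i,j,k$.
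\end{itemize}

\begin{theorem}\label{thm:exact}
Suppose $\det Q\neq0$, and let $n_0$ be the least common denominator of the periods. The order of $\nu(f)$ is the least common multiple of $n_0$ and the order of $\xi_3$ in $\wedge^3\Phi$. It is either $n_0$ or $2n_0$, and it is $n_0$ if $G$ is planar.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:conditions}, it suffices to show that (i) and (ii) can be satisfied exactly when $n_0\mid n$. If $w_o>0$, we take $\eta=0$ and apply \eqref{eq:integral}.

Suppose all weights are zero. For $\eta\in Y_\Q$, the definition gives
\begin{equation}\label{eq:omega}
\Theta_{\omega_0\wedge\eta}(x;y,z)=Q(x,y)\eta(z)-Q(x,z)\eta(y).
\end{equation}
Here $Q(\alpha_i,z^j)$ is $1$ if $i=j$ and $0$ otherwise, and the values $\eta(z^k)$ may be chosen freely. So by \eqref{eq:integral}, condition (i) has a solution $\eta\in Y_\Q$ exactly when $n_0\mid n$. Such a solution lies in $Y$, because $\omega\wedge\eta$ is then integral and $\omega\wedge H$ is saturated.
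\end{proof}

\section{When the Ceresa class is torsion}\label{sec:torsion}

Separating curves contribute nothing to $\xi$ or $N$, and a harmonic function has the same value at the two ends of a bridge. Deleting these curves contracts the bridges of $G$ and adds the corresponding weights. It changes neither $\ord\nu(f)$, nor $Q$, nor condition \eqref{eq:star}. In this section we therefore assume that $G$ has no bridges.

\subsection{Series classes}
On a series class, the coordinates $x_e$ of a cycle agree up to signs independent of $x$. In particular every simple cycle is a union of series classes.

\begin{lemma}\label{lem:series}
Let $G$ be a connected bridgeless graph with at least one edge.
\begin{enumerate}
\item For each series class $S$ there are $x,y\in X$ with $x_ey_e=1$ for $e\in S$ and $x_ey_e=0$ for $e\notin S$.
\item If all vertices but at most one have valence at least $3$, then some series class consists of a single edge.
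\end{enumerate}
\end{lemma}

\begin{proof}
(1) Contract all but one edge of each class. The contracted edges contain no cycle, so $X$ is unchanged, and the new graph has no edge cut of size less than $3$. Let $e$ be the remaining edge of $S$. If $e$ is a loop, take $x=y=e$. Otherwise Menger's theorem gives two edge-disjoint paths joining the ends of $e$ and avoiding $e$. Close up each of them with $e$.

(2) We may assume that there is a $2$-edge cut. Fix a vertex $v_0$ such that all the others have valence at least $3$. For a set $U$ of vertices, let $b(U)$ be the number of edges leaving $U$. Choose $U$ minimal subject to $v_0\notin U$ and $b(U)=2$. By the assumption on valences, some edge $e$ has both ends in $U$. Suppose that $e$ leaves a set $U'$ with $v_0\notin U'$ and $b(U')=2$. Then $U\cap U'$ is a nonempty proper subset of $U$, and
\[
b(U\cap U')+b(U\cup U')\leq b(U)+b(U')=4 .
\]
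Both terms on the left are at least $2$. So $b(U\cap U')=2$, contrary to minimality. Hence $e$ lies in no $2$-edge cut.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $C$ be a connected bridgeless subgraph of the stable graph $G$. Suppose that $\phi$ and $m$ satisfy \eqref{eq:star}, and that $d\phi_e=0$ for all edges outside $C$. Then $\phi(v)=m$ at every vertex $v$ of $C$ which has positive weight or meets an edge outside $C$.
\end{lemma}

\begin{proof}
Delete the edges of $C$, and let $G_v$ be the component of $v$ in what remains. The function $\phi$ is constant on $G_v$, so we are done if $G_v$ has a vertex of positive weight. Otherwise $G_v$ has an edge. Its image in $G/C$ is a wedge summand, is bridgeless, and has at most one vertex of valence less than $3$. By Lemma~\ref{lem:series}(2), some edge $e$ of $G_v$ lies in no $2$-edge cut of $G/C$. It is also not in series with an edge of $C$, since every such edge lies on a cycle within $C$. So $\{e\}$ is a series class of $G$, and \eqref{eq:star} reads $c_e(2\phi(v)-2m)=0$.
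\end{proof}

\subsection{The criterion}
We prove Theorem~\ref{thm:A} in a slightly stronger form, which we need for Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:criterion}
The following are equivalent.
\begin{enumerate}
\item The class $\nu(f)$ is torsion.
\item Every harmonic function satisfies \eqref{eq:star} for some $m$.
\item There is an integral $\eta\in Y$ such that $\xi_1-\omega_0\wedge\eta\in N(\wedge^2X_\Q\otimes Y_\Q)$, and $2P_v-\eta\in QX_\Q$ whenever $w_v>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:conditions} shows that (3) implies (1), and that (1) implies the conditions of (3) for some $\eta\in Y_\Q$. Take such an $\eta$, and let $z\in K$. Since $Qz=0$ and $r_e(z)=0$, parts (1) and (3) of Lemma~\ref{lem:theta} give
\[
\sum_ec_ex_ey_e(M_e-\eta)(z)=0\qquad\text{for all }x,y\in X.
\]
Also $(2P_v-\eta)(z)=0$ if $w_v>0$. By Lemma~\ref{lem:series}(1), $\phi_z$ satisfies \eqref{eq:star} with $m=\eta(z)/2$. So (1) implies (2).

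Assume (2). If some vertex $v$ has positive weight, put $\eta=2P_v$. Otherwise put $\eta=M_e$, where $\{e\}$ is a series class given by Lemma~\ref{lem:series}(2). In both cases, the constant attached to $\phi_z$ must be $\eta(z)/2$. Since $QX_\Q$ is the annihilator of $K$, the condition on weighted vertices in (3) holds. Writing $M'_e=M_e-\eta$, we also have
\begin{equation}\label{eq:mean}
\sum_{e\in S}c_eM'_e(z)=0\qquad\text{for all series classes $S$ and all }z\in K.
\end{equation}
It remains to show that $\rho=\xi_1-\omega_0\wedge\eta$ is in the rational image of $N$.

We claim that $\rho(\zeta;y,z)=0$ for $y,z\in K$. Put $R_e=y_eM'_e(z)-z_eM'_e(y)$, so that $\rho(\beta_i;y,z)=R_i$. Let $\phi=\phi_z-\eta(z)/2$ and $\psi=\phi_y-\eta(y)/2$. Since $y_e\,d\phi_e=z_e\,d\psi_e$, we have
\[
R_e=2\bigl(y_e\phi(v)-z_e\psi(v)\bigr)
\]
for either end $v$ of $e$. Hence $R$ is a cycle. Orient a series class $S$ so that all cycles are constant on it. Multiplying the definition of $R_e$ by $c_e$ and summing, we find from \eqref{eq:mean} that either $R$ vanishes on $S$ or $\sum_{e\in S}c_e=0$.

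If $R\neq0$, its support contains a simple cycle $C$. This cycle is a union of series classes of total exponent zero, so $[C]\in K$. By stability, Lemma~\ref{lem:flat} applies to $\phi_{[C]}$ at every vertex of $C$, and shows that $\phi_{[C]}$ is constant on $C$. But its increment along an edge $e$ of $C$ is $\pm c_e\neq0$. This contradiction proves the claim.

By \eqref{eq:mean} and Lemma~\ref{lem:theta}(3), $\Theta_\rho(x;y,z)$ vanishes when $z\in K$, and hence also when $y\in K$. So it depends only on $x$, $Qy$, and $Qz$. By Lemma~\ref{lem:theta}(1), it equals $\Theta_{Nu}$ for some rational $u$. Put $\rho'=\rho-Nu$. Lemma~\ref{lem:theta}(2) shows that $\rho'\in K\otimes\wedge^2Y_\Q$. The claim and \eqref{eq:Nu} show that $\rho'(\zeta;y,z)=0$ for $y,z\in K$. Thus $\rho'$ is a sum of terms
\[
z\wedge Qx\wedge\zeta=N(z\wedge x\wedge\zeta),\qquad z\in K,\ x\in X_\Q,\ \zeta\in Y_\Q ,
\]
which proves (3).
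\end{proof}

\subsection{The upper bound}
We use the decomposition by Smith normal form from \cite[\S5.2]{CEL}, together with a parity property of $\xi_1$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $n=q_1q_2/q_r$ if $r\geq2$, and $n=q_1$ otherwise; note that $q_1\mid n$. Take $\eta$ as in Proposition~\ref{prop:criterion}(3) and put $\rho=\xi_1-\omega_0\wedge\eta$. We verify the conditions of Proposition~\ref{prop:conditions} for $n$ and $n\eta$. The elements $2P_v-\eta$ of $\Phi$ are torsion for $w_v>0$. So is the element $\xi_3$ of $\wedge^3\Phi$, since $\nu(f)$ is. The torsion in both groups is killed by $q_1$, which gives (ii) and (iii).

For (i), choose bases $x_i$ of $X$ and $y_i$ of $Y$ with $Qx_i=d_iy_i$ and $d_i\geq0$. The cokernel of $N\colon\wedge^2X\otimes Y\to X\otimes\wedge^2Y$ splits according to the multiset of indices, and $\rho$ is torsion in each summand. The summand for $\{i,i,j\}$ is $\Z/d_j$, whose torsion is killed by $q_1$. For distinct $i,j,k$, the summand has generators
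\[
E_i=x_i\wedge y_j\wedge y_k,\qquad E_j=y_i\wedge x_j\wedge y_k,\qquad E_k=y_i\wedge y_j\wedge x_k
\]
and relations
\[
R_i=d_jE_k+d_kE_j,\qquad R_j=d_iE_k+d_kE_i,\qquad R_k=d_iE_j+d_jE_i .
\]
If at least two of $d_i,d_j,d_k$ vanish, its torsion is killed by $q_1$ by inspection. If only $d_k$ vanishes, its torsion is killed by $\gcd(d_i,d_j)$, and so again by $q_1$.

Suppose that none vanishes. Write the component of $\rho$ as
\[
\rho_iE_i+\rho_jE_j+\rho_kE_k=u_iR_i+u_jR_j+u_kR_k
\]
with rational $u_i,u_j,u_k$. Solving, we get
\[
d_jd_ku_i=\tfrac12(d_i\rho_i+d_j\rho_j+d_k\rho_k)-d_i\rho_i .
\]
The expression in parentheses is the coefficient of $y_i\wedge y_j\wedge y_k$ in
\[
N\rho=\sum_aQ\alpha_a\wedge\beta_a\wedge M_a=2\sum_aQ\alpha_a\wedge\beta_a\wedge P_{s_a},
\]
so it is divisible by $2q_r$. Hence $d_jd_ku_i\in q_r\Z$. Since $d_jd_k$ divides $q_1q_2$, the number $nu_i$ is an integer. The same holds for $u_j$ and $u_k$, which proves (i).
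\end{proof}

\begin{remark}\label{rem:powers}
Suppose a mapping class $\varphi$ has a power $\varphi^d=f$ which is a multitwist. Restriction and corestriction show that $\nu(\varphi)$ is torsion exactly when $\nu(f)$ is, and that its order then divides $d\,q_1q_2$. So Theorem~\ref{thm:A} decides torsion for every mapping class without pseudo-Anosov components.
\end{remark}

\subsection{Sign patterns}
We can now say how far positivity can be relaxed by a condition on signs alone. Recall that $G$ is bridgeless, so its blocks are its loops and its maximal $2$-connected subgraphs.

\begin{corollary}\label{cor:signs}
Fix a stable bridgeless graph $\bG$ and a sign $\varepsilon_e$ for each edge. Every multitwist on $\bG$ whose exponents have these signs has torsion Ceresa class if and only if the signs are constant on each block, or $\bG$ is a banana.
\end{corollary}

\begin{proof}
If the signs are constant on each block, then $Q$ is an orthogonal sum of definite forms, so harmonic functions are constant. On a banana, \eqref{eq:star} holds with $m$ the average of the two values of $\phi$.

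Conversely, suppose that all these classes are torsion and that a block $B$ carries both signs. We first find a strongly connected orientation of $B$ and a function $\phi$ on its vertices such that each $d\phi_e$ has sign $\varepsilon_e$. Start with a cycle containing edges of both signs. Orient it cyclically, and choose increments of the required signs with sum zero. Then build $B$ by attaching paths with distinct ends, as in an ear decomposition. At each step, perturb $\phi$ so that it differs at the two ends. Direct the new path so that the total increment along it has the sign of one of its edges; this increment can then be distributed with the required signs.

By strong connectivity there is a cycle $z$ which is positive on the edges of $B$ and zero elsewhere. Let $\phi$ range over the nonempty open set of rational-valued functions on the vertices of $B$ with the required signs, and extend $\phi$ by setting $d\phi_e=0$ outside $B$. It is harmonic for the exponents $c_e=d\phi_e/z_e$ on $B$ and $c_e=\varepsilon_e$ elsewhere, which we may scale to be integers. So it satisfies \eqref{eq:star}. The cycle $z$ is constant on each series class $S\subset B$, and \eqref{eq:star} becomes
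\begin{equation}\label{eq:DS}
D_S(\phi^2)=2m\,D_S(\phi),\qquad\text{where }D_S(\psi)=\sum_{e\in S}d\psi_e .
\end{equation}
We regard $D_S$ as a divisor of degree zero. Call a vertex of $B$ \emph{heavy} if it has positive weight or meets another block. By Lemma~\ref{lem:flat}, $m=\phi(v)$ at each heavy vertex.

If $B$ were a cycle, all its vertices would be heavy and $\phi$ would be constant. So $B$ is not a cycle. Each series class in $B$ is then a proper subset of a simple directed cycle, and $D_S\neq0$. If $v$ were heavy, then \eqref{eq:DS} with $m=\phi(v)$ would be a polynomial identity. Its coefficients of $\phi(v')^2$, for $v'\neq v$, would force $D_S=0$. Hence $G=B$ and all weights are zero.

For any two classes, \eqref{eq:DS} gives the identity $D_S(\phi^2)D_{S'}(\phi)=D_{S'}(\phi^2)D_S(\phi)$. Comparing coefficients of $\phi(v)^2\phi(v')$ shows that $D_S$ and $D_{S'}$ are proportional. By Lemma~\ref{lem:series}(2), one class is a single edge $vv'$. Every class is therefore a path joining $v$ and $v'$. Two consecutive edges of such a path would form a cut, so their common vertex would have valence $2$ or would disconnect $G$. Neither is possible. Thus every edge joins $v$ and $v'$, and $\bG$ is a banana.
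\end{proof}

\section{Lower bounds for the order}\label{sec:lower}

\subsection{The $3$-edge-connected case}
Let $\Psi\subset\Phi$ be generated by the differences among the elements $M_e$, for $e\in E$, and $2P_v$, for $w_v>0$. A subscript $\ell$ denotes the $\ell$-primary part.

\begin{proposition}\label{prop:lower}
Suppose that $G$ is $3$-edge-connected and $\det Q\neq0$. Let $\ell$ be a prime dividing none of the $c_e$.
\begin{enumerate}
\item The exponent of $\Psi_\ell$ divides $\ord\nu(f)$.
\item If $\Phi_\ell$ is cyclic, then the $\ell$-part of $\ord\nu(f)$ is $|\Psi_\ell|$.
\item The group $\Phi_\ell/\Psi_\ell$ is cyclic, and it is trivial unless $\bG$ is bipartite. If $\bG$ is bipartite and all $c_e$ are $1$, then $|\Phi/\Psi|$ is the greatest common divisor of the valences.
\end{enumerate}
In particular, $\ell$ divides $\ord\nu(f)$ if and only if it divides $|\Psi|$.
\end{proposition}

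\begin{proof}
We may assume that $G$ has an edge.

(1) Suppose $n\nu(f)=0$, and take $\eta$ as in Proposition~\ref{prop:conditions}. Let $x,y\in X$ and $z\in X^\#$. Then $r_e(z)$ and $(nM_e-\eta)(y)$ are integers, so \eqref{eq:integral} and Lemma~\ref{lem:theta}(3) give
\[
\sum_ec_ex_ey_e(nM_e-\eta)(z)\in\Z .
\]
Every series class is a single edge, and the lattice dual to $X^\#$ is $QX$. By Lemma~\ref{lem:series}(1),
\begin{equation}\label{eq:edge}
c_e(nM_e-\eta)=0\quad\text{in $\Phi$, for every edge }e.
\end{equation}
Together with condition (ii), this shows that $n\Psi_\ell=0$.

(2) Localize all groups at $\ell$. Let $n=|\Psi_\ell|$, and let $\eta=nM_{e_0}$ for some edge $e_0$. Then all the $nM_e-\eta$ lie in $QX$, and (ii) holds. For $\rho=n\xi_1-\omega_0\wedge\eta$, Lemma~\ref{lem:theta}(3) shows that $\Theta_\rho$ is integral on $X\times X\times X^\#$. It is alternating in the last two variables and $X^\#/X$ is cyclic, so it is integral on $X\times X^\#\times X^\#$. This is (i). Condition (iii) holds because $\wedge^3\Phi_\ell=0$. So the $\ell$-part of the order divides $n$, and (1) gives equality.

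(3) In $\Phi$ we have $c_e\beta_e=dP_e$, so $\Phi_\ell$ is generated by the images of the $P_v$. In $\Phi/\Psi$, the elements $P_v$ and $P_{v'}$ agree whenever $v$ and $v'$ are joined by a walk of even length, where a pause at a vertex of positive weight may count as a step. Since $P_o=0$, this proves the first assertion. If all $c_e$ are $1$, then $\Phi$ is generated by the $P_v$ subject to $P_o=0$ and $\sum_{e=vv'}(P_{v'}-P_v)=0$ for each $v$. In the bipartite case, $\Phi/\Psi$ thus has one generator, and its relations say that each valence kills this generator.

For the final statement, note that if $\Psi_\ell=0$, then $\Phi_\ell$ is cyclic by (3), and (2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
All series classes are single edges. So \eqref{eq:star} says that $\phi-m$ takes opposite values at the ends of each edge, and vanishes at vertices of positive weight. As $\bG$ is not bipartite, this forces $\phi$ to be constant. By Theorem~\ref{thm:A}, the class is torsion exactly when $K=0$. The inequalities follow from Proposition~\ref{prop:lower} and Theorem~\ref{thm:B}.
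\end{proof}

\subsection{Typical graphs}
In this subsection all $c_e$ are $1$, so harmonicity makes sense for functions with values in any abelian group.

\begin{proposition}\label{prop:triangles}
Suppose that $\bG$ is $3$-edge-connected and not bipartite, and that $\ord\nu(f)\neq q_1q_2$. Then there are a prime $\ell$ and a harmonic map $F$ from the vertices to $\F_\ell^2$ such that the image of $F$ lies in no affine line, but the image of each triangle of $G$ does.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:C}, there is a prime $\ell\mid q_2$ such that $n=q_1q_2/\ell$ kills $\nu(f)$. Take $\eta$ as in Proposition~\ref{prop:conditions}. Since $q_1\mid n$, Equation \eqref{eq:edge} gives $\eta\in QX$. So by \eqref{eq:integral} and \eqref{eq:omega}, the form $n\Theta_{\xi_1}$ is integral on $X\times X^\#\times X^\#$.

Choose $y,z\in X^\#$ generating the first two cyclic factors of $X^\#/X$, of orders $q_1$ and $q_2$. The functions $\psi(v)=q_1P_v(y)$ and $\phi(v)=q_2P_v(z)$ are integer-valued. Let $F=(\psi,\phi)$ modulo $\ell$. Modulo $\ell$, the increments $d\psi$ and $d\phi$ equal the integral cycles $q_1y$ and $q_2z$, so $F$ is harmonic. If $a\psi+b\phi$ is constant modulo $\ell$, then $(aq_1/\ell)y+(bq_2/\ell)z\in X$, and $\ell$ divides $a$ and $b$. Thus the image of $F$ lies in no line.

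In Lemma~\ref{lem:theta}(3), substitute $y_e=dP_e(y)+r_e(y)$. The terms involving $r_e$ become integers after multiplication by $n$, because $q_1\mid n$. We conclude that
\[
\sum_ex_e\,d\psi_e\,\bigl(\phi(s_e)+\phi(t_e)\bigr)\equiv0\pmod\ell\qquad\text{for all }x\in X.
\]
When $x$ is a triangle, this sum is the determinant of the three vectors $(1,\phi(v),\psi(v))$ at its vertices. So their images under $F$ are collinear.
\end{proof}

To exclude such maps for all primes at once, we use three properties of random graphs.

\begin{lemma}\label{lem:random}
Let $k=\lceil3\log_2d\rceil$. With probability tending to $1$, a random simple graph on $d$ vertices has the following properties.
\begin{enumerate}
\item Any set of at most five vertices has a common neighbour.
\item Any two disjoint sets of $k$ vertices are joined by an edge.
\item For each set $U$ of at most $3k$ vertices, the indicator vectors of the neighbourhoods in $U$ of the vertices outside $U$ generate $\Z^U$.
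\end{enumerate}
\end{lemma}

\begin{proof}
Properties (1) and (2) fail with probabilities at most $d^5(31/32)^{d-5}$ and $d^{2k}2^{-k^2}$, respectively.

For (3), fix $U$ of size $a\geq1$, and reveal the $d-a$ independent vectors one at a time. A proper subgroup of $\Z^U$ omits some standard basis vector, so it contains at most half of $\{0,1\}^U$. A subgroup generated by $0/1$ vectors has covolume between $1$ and $a^{a/2}$ in its real span, and a proper enlargement of the same rank at least halves the covolume. Thus the subgroup generated so far can grow at most $a^3$ times. If it never reaches $\Z^U$, then at all other steps the new vector lies in a proper subgroup determined by the earlier ones. This has probability at most $(d+1)^{a^3}2^{-(d-a-a^3)}$. There are at most $(d+1)^{3k}$ sets $U$, and $k^3\log d=o(d)$, so the sum of these probabilities tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
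Let $G$ have the properties of Lemma~\ref{lem:random}. By (1), any two vertices have at least three common neighbours, so $G$ is $3$-edge-connected and contains a triangle. Suppose that $F$ is as in Proposition~\ref{prop:triangles}. Choose an edge $v_1v_2$ with $F(v_1)\neq F(v_2)$, let $\Lambda$ be the line through these two points, and choose $v_3$ with $F(v_3)\notin\Lambda$.

Let $O$ be the set of common neighbours of $v_1,v_2,v_3$. Then $F(O)\subset\Lambda$. Two adjacent vertices of $O$ form a triangle with $v_3$, so they have the same image. By (1), any two vertices of $O$ have a common neighbour in $O$. Hence $F(O)$ is a single point, which we translate to the origin.

By (1) again, every edge forms a triangle with a vertex of $O$, so its image lies in a line through the origin. Consequently there are no edges between the different sets $V_\lambda=F^{-1}(\lambda\setminus\{0\})$, where $\lambda$ ranges over these lines. Let $V_{\lambda_0}$ be the largest set, and let $U$ be the union of the others. It is nonempty, since the image of $F$ is not in a line. We have $|U|<3k$: otherwise we could group the $V_\lambda$ into two sets of size at least $k$, contrary to (2).

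Compose $F$ with a linear form whose kernel is $\lambda_0$. The result is a harmonic function $\chi$ with support exactly $U$. Harmonicity at a vertex outside $U$ says that $\chi$ sums to zero over its neighbours in $U$. By (3), $\chi=0$, which is a contradiction.
\end{proof}

\subsection{Typical exponents}
We need the following form of the sieve of Ekedahl \cite{Ekedahl}; see \cite[Lemma~5.1]{Poonen}. Suppose two polynomials in $\Z[c_e:e\in E]$ are relatively prime over $\Q$. Then the upper density of the points at which their values share a prime factor greater than $R$ tends to zero as $R\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
The upper bound follows from Theorem~\ref{thm:B}. By the matrix-tree theorem, $|\Phi|$ is the value of
\[
\Delta(c)=\det Q=\sum_{T'}\prod_{e\notin T'}c_e,
\]
the sum being over spanning trees. This polynomial is irreducible. Indeed, it is homogeneous and has degree one in each variable, so a factorization would split $E$ into two nonempty parts, each meeting all spanning trees in a fixed number of edges. But any two edges of $G$ lie on a simple cycle, and so can be exchanged between two spanning trees.

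The periods are rational functions of $c$, homogeneous of degree zero, whose denominators divide a power of $\Delta$. Suppose they were all constant. By the proof of Theorem~\ref{thm:exact}, there would be a rational $u$, independent of $c$, with the following property. In the weight zero case, $\xi_1-Nu\in\omega_0\wedge Y_\Q$. In the other case, $\xi_1=Nu$, and $2P_v=Qx_v$ for fixed $x_v\in X_\Q$ whenever $w_v>0$. These conditions are linear in $c$, so they would hold for all $c$, including those with $\Delta(c)=0$. By Proposition~\ref{prop:conditions}, every multitwist on $\bG$ would have torsion Ceresa class. This contradicts Corollary~\ref{cor:signs}.

So some period has the form $\Pi/(a\Delta^j)$, where $a$ and $j$ are positive integers and $\Pi$ is an integer polynomial prime to $\Delta$. By Theorem~\ref{thm:exact},
\[
\ord\nu(f)\geq\frac{\Delta(c)}{\gcd(\Delta(c),\Pi(c))}.
\]
Choose $R$ so that, outside a set of upper density $\epsilon/2$, the denominator has no prime factor greater than $R$. For a fixed prime $\ell$, the density of the $c$ with $\ell^b\mid\Delta(c)$ tends to zero as $b\to\infty$, because the zero set of $\Delta$ in $\Z_\ell^E$ has measure zero. Discarding a further set of density at most $\epsilon/2$ therefore bounds the contribution of the primes $\ell\leq R$.
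\end{proof}

\section{The $\ell$-adic Ceresa class}\label{sec:ladic}

Let $\mathcal C$ be a smooth projective curve of genus $g\geq3$ over $\CCt$ with stable reduction. Let $\bG$ be the dual graph of its stable model, and let $xy=t^{c_e}$ be the local equations at the nodes. The monodromy is $f^{\pm1}$, where $f=\prod T_{\gamma_e}^{c_e}$. The group $\Phi$ is the component group of the N\'eron model of the Jacobian \cite[\S9.6]{BLR}.

Since the Galois group of $\CCt$ is $\widehat\Z$, the $\ell$-adic Ceresa class $\nu^{(\ell)}(\mathcal C)$ lies in
\[
\bigl(L/((f-1)L+\omega\wedge H)\bigr)\otimes\Z_\ell .
\]
It is shown in \cite[proof of Theorem~3.2]{CEL}, using \cite{HM}, that it is the image of the topological Ceresa class of the monodromy. So its order is the $\ell$-part of $\ord\nu(f)$, which is computed by Theorem~\ref{thm:exact}. The stable model is regular exactly when all $c_e$ are $1$. Theorems~\ref{thm:B} and~\ref{thm:C} now give the following.

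\begin{corollary}
The class $\nu^{(\ell)}(\mathcal C)$ is killed by the number of components of the special fiber of the N\'eron model of the Jacobian. If the stable model is regular, and $\bG$ is $3$-edge-connected and not bipartite, then $\nu^{(\ell)}(\mathcal C)\neq0$ if and only if $\ell$ divides this number.
\end{corollary}

If a curve acquires stable reduction only over an extension of degree $d$, then as in Remark~\ref{rem:powers} its class is killed by $d\,q_1q_2$, with the $q_i$ computed over that extension.

\section{Examples}\label{sec:examples}

\begin{example}
Let $\gamma,\gamma'$ be a bounding pair and $f=T_\gamma^aT_{\gamma'}^b$. The dual graph has two vertices of positive weight joined by two edges. If $a+b=0$, every function is harmonic and $\nu(f)$ has infinite order. Otherwise Theorem~\ref{thm:exact} gives the order $|a+b|/\gcd(a+b,2a)$.
\end{example}

\begin{example}
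Let $G=K_d$ with $d\geq4$ and all $c_e=1$. Here $\Phi\cong(\Z/d)^{d-2}$. Any three vertices form a triangle, so no map as in Proposition~\ref{prop:triangles} exists, and $\nu(f)$ has order exactly $d^2$. For $d=4$ this recovers the order $16$ found in \cite[\S7]{CEL}.
\end{example}

\begin{example}
On $K_4$, give one edge the exponent $c$ and the others the exponent $1$. Then $\det Q=8(c+1)$. By Theorem~\ref{thm:C}, the class has infinite order for $c=-1$ and finite order for every other $c$.

On $K_{3,3}$ with zero weights, give a perfect matching the exponent $-1$ and the other edges the exponent $2$. The harmonic functions are those which are constant on each side. So $\det Q=0$, and yet $\nu(f)$ is torsion by Theorem~\ref{thm:A}.
\end{example}

\begin{example}
Join two theta graphs at a vertex $o$ of weight $1$, with the other weights zero and all $c_e=1$. Then $\Phi\cong(\Z/3)^2$. Here $\xi_2=\xi_3=0$ for a planar numbering, and $\xi_1=\omega'\wedge P_{v'}+\omega''\wedge P_{v''}$, where $v',v''$ are the other two vertices and $\omega',\omega''$ are the parts of $\omega_0$ belonging to the two blocks. Since $N\omega'=N\omega''=0$ and $3Y\subset QX$, the class is killed by $3$. By Theorem~\ref{thm:C}, its order is $3=q_1$. So the lower bound in that theorem is attained, and the equality in Theorem~\ref{thm:D}(1) does not extend to all graphs of Theorem~\ref{thm:C}.
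\end{example}

\begin{remark}
The restriction on $\ell$ in Theorem~\ref{thm:C} cannot be dropped. Multiplying all exponents by $\ell$ multiplies each nonzero invariant factor by $\ell$, but by Proposition~\ref{prop:log} it leaves the order unchanged.

Theorem~\ref{thm:exact} decides between $n_0$ and $2n_0$ in any given case, but we do not know whether the second alternative ever occurs. Is there a nonplanar graph on which the crossing term $\xi_3$ doubles the order?
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACM} O.~Amini, D.~Corey, and L.~Monin, \emph{Tropical Abel--Jacobi theory}, arXiv:2504.14415.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{Ceresa} G.~Ceresa, \emph{$C$ is not algebraically equivalent to $C^-$ in its Jacobian}, Ann. of Math. \textbf{117} (1983), 285--291.

\bibitem{CEL} D.~Corey, J.~Ellenberg, and W.~Li, \emph{The Ceresa class: tropical, topological, and algebraic}, arXiv:2009.10824.

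\bibitem{CL} D.~Corey and W.~Li, \emph{The Ceresa class and tropical curves of hyperelliptic type}, arXiv:2204.06316.

\bibitem{dJS} R.~de Jong and F.~Shokrieh, \emph{Jumps in the height of the Ceresa cycle}, arXiv:2104.10060.

\bibitem{Ekedahl} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{HM} R.~Hain and M.~Matsumoto, \emph{Galois actions on fundamental groups of curves and the cycle $C-C^-$}, J. Inst. Math. Jussieu \textbf{4} (2005), 363--403.

\bibitem{Harris} B.~Harris, \emph{Harmonic volumes}, Acta Math. \textbf{150} (1983), 91--123.

\bibitem{Johnson} D.~Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. \textbf{249} (1980), 225--242.

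\bibitem{KK} N.~Kawazumi and Y.~Kuno, \emph{The logarithms of Dehn twists}, Quantum Topol. \textbf{5} (2014), 347--423.

\bibitem{Morita} S.~Morita, \emph{The extension of Johnson's homomorphism from the Torelli group to the mapping class group}, Invent. Math. \textbf{111} (1993), 197--224.

\bibitem{Poonen} B.~Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. \textbf{118} (2003), 353--373.

\bibitem{Ritter} C.~Ritter, \emph{The Ceresa period from tropical homology}, arXiv:2405.07402.

\bibitem{SS1} A.~Shnidman and N.~Sweeting, \emph{Nonvanishing of modified diagonal classes via semistable reduction}, arXiv:2612.00336.

\bibitem{SS2} A.~Shnidman and N.~Sweeting, \emph{Griffiths non-vanishing in families of triple products of curves}, arXiv:2612.00332.

\end{thebibliography}

\end{document}
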